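\documentclass[11pt,letterpaper]{amsart}

\usepackage{mathtools,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
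\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\title[Rational points on supersingular K3 surfaces]
{Differential forms and the closure of rational points on supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a supersingular K3 surface of Artin invariant $a$ over a global function field $K$ of characteristic $p\geq5$. Valloni proved that the $v$-adic closure of $X(K)$ has measure zero if $X$ descends to $K^{p^a}$. We replace this hypothesis by an explicit condition on the periods of $X$, under which the closure has Hausdorff dimension at most $2-p^{-a}$ at every place.

We then show that both the condition and the bound are sharp. If the geometric Picard group is defined over $K$, then at almost all places the closure has dimension exactly $2-p^{-a}$ when the condition holds, and has nonempty interior when it fails. In both cases it agrees, near some rational point, with the projection of the Brauer--Manin set.
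\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$ and let $X/K$ be a supersingular K3 surface of Artin invariant $a$. Valloni \cite{Val24} attached Brauer classes to the global sections of $\Omega^1_X/B_{n,X}$, the absolute differentials modulo the higher exact forms, and described their Brauer--Manin pairing. He deduced that, if $X$ descends to $K^{p^a}$, then the closure of $X(K)$ in $X(K_v)$ has measure zero for every place $v$ \cite[Theorem~1.2]{Val24}. In general the descent hypothesis can only be reached by an inseparable extension of $K$, and the conclusion over such an extension says nothing about the closure of $X(K)$ in $X(K_v)$. This leaves two questions: which supersingular K3 surfaces have sparse rational points, and how sparse are they?

We answer both for $p\geq5$, which is assumed from now on. The answer depends on the periods of $X$. Put $N=\Pic(X_{\bar K})$ and $V=pN^\vee/pN$, an $\Ff_p$-vector space of dimension $2a$, and let $\varphi=\id\otimes\mathrm{Frob}$ act on $V\otimes\bar K$. Let $Q\subset M$ be the kernels of the Chern class maps from $N\otimes\bar K$ to $H^2_{\mathrm{dR}}(X_{\bar K})$ and to $H^1(X_{\bar K},\Omega^1)$. By work of Ogus (see Section~\ref{sec prelim}), they lie in $V\otimes\bar K$, and $Q\cap\varphi Q\cap\dots\cap\varphi^{a-1}Q$ is a line spanned by a vector $e\in V\otimes K^s$. Moreover, there is a unique relation
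\begin{equation}\label{eq relation}
\varphi^ae=m+\sum_{k=1}^{a-1}\mu_k\,\varphi^ke,\qquad m\in M,\quad\mu_k\in K^s.
\end{equation}
We consider the condition
\begin{equation}\label{D}\tag{D}
\mu_k\in(K^s)^{p^k}\quad\text{for }1\leq k\leq a-1.
\end{equation}
It does not depend on $e$, since replacing $e$ by $ce$ multiplies $\mu_k$ by $c^{p^a-p^k}$. A finite separable extension of $K$ does not affect \eqref{D}, and after such an extension we have $\Pic(X)=N$.

The dimension of a subset of $X(K_v)$ means its Hausdorff dimension, normalized so that $K_v$ has dimension one. Sets of dimension less than two have measure zero. As in \cite{Val24}, \emph{$p^n$-analytic} means analytic over the subfield $K_v^{p^n}$.

\begin{thm}\label{thm main}
Let $X/K$ be a supersingular K3 surface of Artin invariant $a$.
\begin{enumerate}
\item If \eqref{D} holds, then $X(\A_K)^{\Br(X)[p]}$ is covered by finitely many products $\prod_vW_v$, in which every $W_v\subset X(K_v)$ is a closed $p^a$-analytic subset of dimension at most $2-p^{-a}$.
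\item If \eqref{D} holds and $\Pic(X)=N$, then for almost all $v$ the closure of $X(K)$ in $X(K_v)$ has dimension exactly $2-p^{-a}$.
\item If \eqref{D} fails and $\Pic(X)=N$, then for almost all $v$ the closure of $X(K)$ in $X(K_v)$ has nonempty interior.
\end{enumerate}
\end{thm}

Part (1) follows Valloni's method, applied to a section of $\Omega^1_X/B_{a,X}$ which we write down from \eqref{eq relation}. Most of the paper is devoted to parts (2) and (3), where rational points have to be produced. We obtain them as the orbit of one point under a group of automorphisms. In Section~\ref{sec aut} we find points of $X$ modulo $v$ whose stabilizers act in a large way on low-order jets. In Section~\ref{sec closure} we use commutators to pass to jets of every order, and we compare the resulting orbit closures with the Brauer--Manin conditions.

\subsection{Applications}
The theorem characterizes the surfaces with sparse rational points, and shows that differential Brauer classes are always responsible.

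\begin{cor}\label{cor equiv}
For a supersingular K3 surface $X/K$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ satisfies \eqref{D};
\item for some $n\geq1$ there is $\omega\in H^0(X,\Omega^1_X/B_{n,X})$ such that $d\omega$ is nonzero in $\Omega^2_{X/K}$;
\item for every finite separable $L/K$, the closure of $X(L)$ in $X(L_w)$ has measure zero for all places $w$;
\item for every finite separable $L/K$, it has measure zero for infinitely many $w$.
\end{enumerate}
\end{cor}

It also determines how much Frobenius descent is needed.

\begin{cor}\label{cor descent}
Condition \eqref{D} holds if $X$ descends to $K^{p^{a-1}}$, and fails if the Kodaira--Spencer class of $X/K$ is nonzero. For every $p\geq 5$ and $2\leq a\leq10$ it fails for some $X/K$ which descends to $K^{p^{a-2}}$.
\end{cor}

Finally, the function field analogue of Skorobogatov's conjecture predicts that the rational points of a K3 surface are dense in its Brauer--Manin set. We obtain a local form of this for all supersingular K3 surfaces.

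\begin{thm}\label{thm local}
Assume that $\Pic(X)=N$, and let $\mathrm{pr}_v\colon X(\A_K)\to X(K_v)$ be the projection. For almost all $v$ there is an open set $U\subset X(K_v)$ which meets $X(K)$ and such that $X(K)\cap U$ is dense in $\mathrm{pr}_v\bigl(X(\A_K)^{\Br(X)}\bigr)\cap U$.
\end{thm}

We do not prove density in the whole Brauer--Manin set. Our lower bounds leave out finitely many places, and their proofs do not apply to $p=2,3$.

\subsection{Literature on rational points of supersingular K3 surfaces}
Besides \cite{Val24}, the closest earlier results are the following two. Lazda and Skorobogatov \cite{LS26} gave supersingular K3 surfaces with finite Brauer group modulo constants, so that some hypothesis is needed for the Brauer--Manin set to have measure zero. They also showed, using \cite{BL18}, that the identity component of $R^2\pi_*\mu_p$ is split by the $(a-1)$-fold Frobenius twist. This is the counterpart for group schemes of the first assertion of Corollary~\ref{cor descent}. Valloni \cite{Val26} computed the adelic closure of the rational points of the constant surface of Artin invariant one over $\Ff_{2^n}(t)$, and found that it is smaller than the Brauer--Manin set. His argument uses two rational inseparable double covers and is specific to characteristic two.

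Over number fields, $p$-adic density results for particular K3 surfaces can be found in \cite{SD13,KNS26}, and Cantat and Jang \cite{CJ24} proved that orbit closures are open for groups of automorphisms of affine surfaces over $\mathbb Z_p$. The $p$-adic flows used in \cite{CJ24} are not available in equal characteristic. The successive approximation by commutators which replaces them here is familiar from the Nottingham group. Lemma~\ref{lemma transverse} is a qualitative version, in families, of the bounds on tangencies of Ulmer and Voloch \cite{UV25}. Fibrations as in Lemma~\ref{lemma fibration} were constructed for Artin invariant nine by Zou \cite{Zou26}, with a similar analysis of the singular fibres.

\section{Differential forms and periods}

In this section we prove part (1) of Theorem~\ref{thm main}. We write $\Omega^1_X$ for the absolute differentials and $C$ for the Cartier operator. The sheaves $B_n$ are defined by $B_0=0$ and $B_{n+1}=C^{-1}(B_n)$. There are additive maps $C^{-k}\colon\Omega^1_X\to\Omega^1_X/B_{k,X}$, which send $f\dlog u$ to $f^{p^k}\dlog u$ and take values in closed forms when $k\geq1$.

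\subsection{Preliminaries}\label{sec prelim}
Let $T$ be the tangent bundle of $X$ over $K$. We use the following known facts; see also \cite{Huy16}.
\begin{enumerate}[label=(\roman*)]
\item $H^0(X,T)=H^0(X,\Omega^1_{X/K})=0$, the surface $X_{K^s}$ is simply connected, and $\deg c_2(T)=24$. The lattice $N$ is the unique even lattice of signature $(1,21)$ with discriminant group $(\mathbb Z/p)^{2a}$ \cite{RS81}.
\item There is $e_0\in V\otimes\bar K$ such that any $2a$ consecutive vectors $e_i=\varphi^ie_0$ form a basis of $V\otimes\bar K$, and
\[
Q=\langle e_1,\dots,e_a\rangle,\qquad M=\langle e_0,\dots,e_a\rangle.
\]
The image of $e_0$ spans $H^0(X_{\bar K},\Omega^2)\subset H^2_{\mathrm{dR}}(X_{\bar K})$ \cite[\S3]{Ogu79}. We put $P=\varphi^{-1}Q$.
\item The group $\Aut(X_{\bar K})$ acts faithfully on $N$ \cite[\S2]{Ogu79}. The automorphism scheme is \'etale by (i), so all automorphisms are defined over $K$ when $\Pic(X)=N$.
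\item Some automorphism of $X_{\bar K}$ acts on $N$ with characteristic polynomial a Salem polynomial of degree $22$ \cite[Theorem~1.3]{Yu16}. In particular none of its eigenvalues is a root of unity.
\end{enumerate}
The spaces $M$ and $\varphi^iQ$, for $i\geq0$, are spanned by $K^s$-rational vectors. By (ii), the vector $e$ of the introduction is a multiple of $e_a$, and $\varphi e,\dots,\varphi^{a-1}e$ is a basis of $(V\otimes\bar K)/M$. This gives \eqref{eq relation}. Note that $m\notin Q$, because $e_1,\dots,e_{2a}$ are independent. When $\Pic(X)=N$ we take $e\in V\otimes K$ and regard $Q$ and $M$ as subspaces of $V\otimes K$.

\begin{lemma}\label{lemma descent}
If $\Pic(X)=N$ and the Kodaira--Spencer class of $X/K$ vanishes, then $X=X_0\otimes_{K^p}K$ for a K3 surface $X_0/K^p$ with $\Pic(X_0)=N$.
\end{lemma}
\begin{proof}
Choose $t\in K\setminus K^p$. The derivation $d/dt$ lifts to a derivation of $\Oo_X$, whose $p$-th power is $K$-linear and hence zero. Cartier descent gives $X_0$, and its Picard scheme is constant. The obstruction to representing an element of $N$ by a line bundle on $X_0$ is a class in $\Br(K^p)$ which dies over $K$ and over $X_0$. It is therefore killed by $p$ and by $\deg c_2=24$, so it is zero.
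\end{proof}

\subsection{A global section}\label{sec theta}
Suppose that $\Pic(X)=N$. Choose line bundles $L_1,\dots,L_{2a}$ whose classes form a basis of $V$, and write $c=(c_l)$ for the coordinates of $c\in V\otimes K$. For a $2a$-tuple of units $u$ put $\langle c,\dlog u\rangle=\sum_lc_l\dlog u_l$. Let $u_{ij}$ be the tuples of transition functions of the $L_l$ on an affine cover $(U_i)$.

Since $H^1(X,\Oo_X)=0$, the map $H^1(X,\Omega^1_X)\to H^1(X,\Omega^1_{X/K})$ is injective. So for $c\in M$ there are absolute forms $\theta_{c,i}$ on $U_i$ with
\begin{equation}\label{eq theta}
\theta_{c,i}-\theta_{c,j}=\langle c,\dlog u_{ij}\rangle.
\end{equation}
They are unique up to $H^0(X,\Omega^1_X)=\Omega^1_K$. We choose them $K$-linearly in $c$, and we usually drop the index $i$. The images of the $d\theta_c$ in $\Omega^2_{X/K}$ glue to a global $2$-form, which represents the de Rham class of $c$ up to sign. It is zero if and only if $c\in Q$.

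\begin{prop}\label{prop omega}
If $X$ satisfies \eqref{D}, with no assumption on $\Pic(X)$, then there is $\omega\in H^0(X,\Omega^1_X/B_{a,X})$ such that $d\omega$ is nonzero in $\Omega^2_{X/K}$.
\end{prop}
\begin{proof}
For $L/K$ finite separable, \'etale base change shows that the sections over $X_L$ are $L^{p^a}$-linear combinations of sections over $X$. We may therefore assume that $\Pic(X)=N$. Then $\mu_k\in K^{p^k}$, and we put
\begin{equation}\label{eq omega}
\omega=C^{-a}\theta_e-\sum_{k=1}^{a-1}C^{-k}\bigl(\mu_k^{1/p^k}\theta_e\bigr)-\theta_m\pmod{B_{a,X}}.
\end{equation}
On $U_i\cap U_j$ the two expressions differ by $\langle\varphi^ae-\sum_k\mu_k\varphi^ke-m,\dlog u_{ij}\rangle=0$, so $\omega$ is a global section. Finally $d\omega=-d\theta_m$ and $m\notin Q$.
\end{proof}

\subsection{The evaluation map}
\begin{prop}\label{prop upper}
Let $n\geq1$ and let $\omega\in H^0(X,\Omega^1_X/B_{n,X})$ be such that $d\omega$ is nonzero in $\Omega^2_{X/K}$. For every place $v$, the map
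\[
\mathrm{ev}_v\colon X(K_v)\longrightarrow\Omega^1_{K_v}/B_{n,K_v},\qquad z\longmapsto z^*\omega,
\]
is $p^n$-analytic and its fibres have dimension at most $2-p^{-n}$. The set $X(\A_K)^{\Br(X)[p]}$ is covered by finitely many products of such fibres.
\end{prop}
\begin{proof}
Let $t\in K$ be a uniformizer at $v$, and denote $d/dt$ by a dot. In local \'etale coordinates $x,y$, represent $\omega$ by $f_0\,dt+f_1\,dx+f_2\,dy$. A nonzero $2$-form on a K3 surface has no zeros, so we can write
\[
d\omega=j\,(dx-k_1\,dt)\wedge(dy-k_2\,dt)
\]
with $j$ a unit. The map $z=(x,y)\mapsto(f_0+f_1\dot x+f_2\dot y)\,dt$ is $p$-analytic. By Cartan's formula, its derivative in the direction $(\delta_1,\delta_2)\in K_v^2$ is
\[
j(z)\bigl(\delta_1(\dot y-k_2(z))-\delta_2(\dot x-k_1(z))\bigr)\,dt+d\bigl(f_1(z)\delta_1+f_2(z)\delta_2\bigr).
\]
Hence $\mathrm{ev}_v$ is a $p^n$-analytic submersion outside the set
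\begin{equation}\label{eq Sigma}
\Sigma=\{z:\dot z=k(z)\},\qquad k=(k_1,k_2).
\end{equation}
Over $K_v^{p^n}$ its source has dimension $2p^n$ and its target has dimension one. A submanifold of dimension $d$ over $K_v^{p^n}$ has Hausdorff dimension $d/p^n$. So the nonempty fibres of $\mathrm{ev}_v$ on the complement of $\Sigma$ have dimension exactly $2-p^{-n}$.

The kernel of the derivative of $z\mapsto\dot z-k(z)$ is the solution space of a first order linear differential system of rank two. It has dimension at most two over $K_v^p$. Thus $\Sigma$ lies locally in a submanifold of dimension two over $K_v^p$, and $\dim\Sigma\leq2/p<2-p^{-n}$.

For the last assertion we argue as in \cite{Val24}. By \cite[Theorem~1.1]{Val24}, an adelic point $(z_v)$ orthogonal to $\Br(X)[p]$ satisfies $(C^n(z_v^*\omega))_v\in\Omega^1_K\subset\Omega^1_{\A_K}$. This adelic differential depends continuously on the point of the compact space $X(\A_K)$, and $\Omega^1_K$ is discrete and closed. So only finitely many elements of $\Omega^1_K$ occur. We conclude because $C^n$ is injective on $\Omega^1_{K_v}/B_{n,K_v}$.
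\end{proof}

Propositions~\ref{prop omega} and~\ref{prop upper} prove Theorem~\ref{thm main}(1).

\section{Automorphisms and their stabilizers}\label{sec aut}

Throughout this section $\Pic(X)=N$. Our goal is Proposition~\ref{prop stabilizer}.

\subsection{Two automorphisms}
\begin{lemma}\label{lemma fibration}
There is a genus one fibration $\pi\colon X\to\Pp^1_K$ whose Jacobian $J$ has positive rank over $\bar K(\Pp^1)$ and has $j$-invariant outside $\bar K(\Pp^1)^p$.
\end{lemma}
\begin{proof}
We may work over $\bar K$. Up to sign and the Weyl group, a primitive isotropic $f\in N$ is the fibre class of a genus one fibration. Its reducible fibres correspond to the irreducible components of the root system of $f^\perp/f$. There are no multiple fibres, so the Jacobian fibration has the same fibre types.

Let $N_1$ be the Picard lattice of the Kummer surface of the square of a supersingular elliptic curve. It has Artin invariant one \cite{Ogu79}. Two horizontal, two vertical and four exceptional curves form a fibre $f=R_0+\dots+R_7$ of type $I_8$, numbered cyclically, and another exceptional curve is a section meeting $R_0$. For $a=1$ we use this $f$.

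Let $a\geq2$. Put $r=4$ if $a\leq9$ and $r=2$ if $a=10$. The quadratic space $H=N_1/pN_1^\vee$ over $\Ff_p$ is nondegenerate of dimension $20$. The section and $f,R_1,\dots,R_7$ span a nondegenerate subspace of dimension $9$, whose orthogonal complement represents every element of $\Ff_p$. So there is an isotropic $w\in H$ with
\[
w\cdot R_r=1,\qquad w\cdot f=w\cdot R_i=0\quad(1\leq i\leq7,\ i\neq r).
\]
The orthogonal complement of $R_1,\dots,R_{r-1}$ has odd dimension $21-r$ and Witt index $(20-r)/2\geq a-1$. Choose in it a maximal isotropic subspace containing $f$ and $w$, and inside this a subspace $I\ni w$ of dimension $a-1$. The preimage of $I^\perp$ in $N_1$ has discriminant group $(\mathbb Z/p)^{2a}$, so it is isometric to $N$. It contains $f,R_1,\dots,R_{r-1}$, but no root of $\langle R_1,\dots,R_7\rangle$ involving $R_r$. Hence $X$ has a fibration with a fibre of type $A_{r-1}$.

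For $a\leq9$ we have found a fibre $I_8$ or $I_4$, so $j$ has a pole of order prime to $p$. For $a=10$ the form on $N/pN$ has rank two, so the root system is $A_1$ or $2A_1$. The singular fibres then have type $I_1$, $I_2$, $II$ or $III$, and one or two of them are reducible. If $j$ were constant, there would be a fibre $III$, so $j=1728$ and all singular fibres would have type $III$. Their Euler numbers could not add up to $24$. So $j$ has a pole of order one or two.

Since $j$ is not a $p$-th power, Szpiro's inequality \cite{PS00} gives $24\leq6(\mathfrak n-2)$, where $\mathfrak n$ is the degree of the conductor. The Shioda--Tate formula shows that the rank is $\mathfrak n-4\geq2$.
\end{proof}

An automorphism of $X$ preserves each line $\bar Ke_i$, so its order on $V$ is prime to $p$. We can therefore choose a point $s\in J(\bar K(\Pp^1))$, of infinite order and not divisible by $p$, such that the translation $\tau$ by $s$ acts trivially on $V$. Let $g$ be a positive power of the automorphism in Section~\ref{sec prelim}(iv) which acts trivially on $V$. Then $\tau$, $s$ and $g$ are defined over $K$, and we put
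\[
\Gamma=\langle\tau,g\rangle\subset\Aut(X).
\]
This group fixes $e_0$ and hence the $2$-form. We use the $2$-form to identify $T$ with $\Omega^1_{X/K}$.

\begin{lemma}\label{lemma rigid}
Let $n\geq1$.
\begin{enumerate}
\item A $g^n$-invariant rational section of a $g^n$-equivariant vector bundle on $X_{K^s}$ is regular. In particular, invariant rational functions are constant.
\item A finite separable extension of $K^s(X)$ to which $g$ extends is trivial.
\item Let $\ell_i\subset T$ be the saturated invertible subsheaf tangent to the fibres of $\pi\circ g^i$. The $\ell_i$ are distinct, and for some $i\geq3$ the cross-ratio $\rho\in K(X)$ of $\ell_0,\ell_1,\ell_2,\ell_i$ is not constant.
\end{enumerate}
\end{lemma}
\begin{proof}
No nonzero element of $N$ is fixed by $g^n$, so there is no nonzero invariant effective divisor. Applying this to the polar divisor gives (1). Applying it to the branch divisor gives (2), by purity and simple connectedness.

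Since $H^0(X,T)=0$, the class of $\ell_0$ is nonzero. So the $\ell_i\cong(g^i)^*\ell_0$ are pairwise non-isomorphic. If all the cross-ratios were constant, there would be rational vector fields $\xi_0,\xi_1$ such that $\ell_i$ is generically spanned by $\xi_0+c_i\xi_1$ for $i\geq2$, with distinct constants $c_i$. But the divisor of $\xi_0+c\xi_1$ is the same for all but finitely many $c$. Almost all the $\ell_i$ would then be isomorphic.
\end{proof}

\subsection{Equivariant extensions}\label{sec extensions}
\begin{defi}
An \emph{admissible extension} of degree $d\in\{1,3\}$ is a $\Gamma$-equivariant exact sequence of vector bundles
\[
0\longrightarrow\Sym^dT\longrightarrow\cE\longrightarrow W\otimes_K\Oo_X\longrightarrow0,
\]
where $W$ is a $K$-vector space with trivial action. We denote by $W_0\subset W$ the image of $H^0(X,\cE)$.
\end{defi}

We need three examples.
\begin{enumerate}[label=(E\arabic*)]
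\item The dual of $\Omega^1_X$, with $d=1$ and $\dim W=1$. Here $W_0=0$ if and only if the Kodaira--Spencer class is nonzero.
\item The bundle of pairs $(c,\beta_i)\in(V\otimes\Oo_{U_i})\oplus\Omega^1_{U_i/K}$, glued by the rule $\beta_i-\beta_j=\langle c,\dlog u_{ij}\rangle$. Here $d=1$, $W=V\otimes K$ and $W_0=M$. For $\gamma\in\Gamma$ the bundle $\gamma^*L_l\otimes L_l^{-1}$ is a $p$-th power, so $\gamma$ lifts to $\cE$. Near a fixed point the lift has the form
\begin{equation}\label{eq lift}
(c,\beta)\longmapsto(c,\gamma^*\beta+\langle c,\dlog u\rangle)\qquad(c\in W)
\end{equation}
for a tuple of units $u$. Since $H^0(X,T)=0$, the lifts are unique, define an action, and fix the global sections $(c,\theta_c)$.
\item The torsion-free connections on $T$ which preserve the $2$-form are a torsor under $\Sym^3T$, and so define an extension with $d=3$ and $W=K$. A global connection would kill the Atiyah class of $T$, and hence $c_2(T)\in H^2(X,\Omega^2_{X/K})$. As $p\nmid24$, we have $W_0=0$.
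\end{enumerate}

Choose a smooth affine curve $S$ with function field $K$ and a smooth projective model $\cX\to S$. After shrinking $S$, the action of $\Gamma$, the fibration, the nowhere vanishing $2$-form and the three extensions all extend to $\cX$. We write $W_v$ and $W_{0,v}$ for the reductions at $v$, and $\Gamma_o$ for the stabilizer of a point $o\in\cX(\bar\Ff_p)$.

\subsection{Powers of a translation}
Let $\cB\subset\Pp^1_S$ be a dense open set over which $\pi$ is smooth and $J$ extends to an ordinary elliptic scheme with section $s$. For $b\in\cB(\bar\Ff_p)$, let $n(b)$ be the order of $s(b)$. Then $\tau^{n(b)}$ fixes the fibre $\pi^{-1}(b)$ pointwise.

\begin{lemma}\label{lemma transverse}
After shrinking $\cB$, for every $b\in\cB(\bar\Ff_p)$ and every $o\in\pi^{-1}(b)$, the automorphism $\tau^{n(b)}$ acts on $T_o$ as a nontrivial transvection whose axis is tangent to the fibre.
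\end{lemma}
\begin{proof}
In the elliptic scheme, let $Z$ be the union of $[p]^{-1}(s)$ and of the complement of the zero section in $[p]^{-1}(0)$. Let $F$ be a separable closure of $\bar K(\Pp^1)$. Since $j\notin F^p$, we have $J(F)[p]=0$. A point of $J(F)$ dividing $s$ by $p$ would then be Galois invariant, so $Z(F)=\emptyset$. On the other hand, $Z_F$ is a disjoint union of connected schemes of degree $p$. Each of them must be the spectrum of a field, so $Z_F$ is reduced. After shrinking $\cB$, we may thus assume that $Z$ is a smooth curve over $S$.

Put $n=n(b)$, and let $b_1$ be the first order neighbourhood of $b$ in its geometric fibre over $S$. We must show that $ns$ is nonzero on $b_1$. Suppose that it is zero. Put $k=n/p$ if $p\mid n$, and choose $k$ with $pk\equiv1\bmod n$ otherwise. In both cases $ks$ maps $b_1$ into $Z$. The tangent space of the geometric fibre of $Z\to S$ at $ks(b)$ then contains a horizontal vector. It also contains the vertical vectors, which are killed by the differential of $[p]$. This contradicts smoothness.
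\end{proof}

The integer $n(b)$ does not vary algebraically with $b$. The next lemma shows that the infinitesimal action of $\tau^{n(b)}$ does, up to finitely many choices.

\begin{lemma}\label{lemma Delta}
Let $\cE$ be admissible. After shrinking $\cB$, there are a finite \'etale Galois cover $\cB'\to\cB$ and a finite Galois-stable set $\Delta$ of automorphisms of $\cE\oplus T$ over $\pi^{-1}(\cB)\times_\cB\cB'$ such that:
\begin{enumerate}
\item every element of $\Delta$ acts on $T$, at the generic point, as a nontrivial transvection with axis $\ell_0$, and on $\cE$ by an automorphism extending the induced map of $\Sym^dT$;
\item for every $b\in\cB(\bar\Ff_p)$, the action of $\tau^{n(b)}$ on $(\cE\oplus T)|_{\pi^{-1}(b)}$ is the specialization of an element of $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the generic fibre of $\pi$, the bundle $T$ is an extension of two line bundles with translation-invariant trivializations. Hence $\cE\oplus T$ has there a $\tau$-stable full flag whose graded pieces have $\tau$-invariant trivializations. The lifts of translations which respect the flag and these trivializations form a group scheme of finite type over $K(\Pp^1)$. The kernel of its map to $J$ is unipotent, and is killed by some $p^k$.

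Let $G$ be the Zariski closure of $\langle\tau\rangle$ in this group. It is smooth and commutative, and it maps onto $J$. Let $G_u$ be the kernel. Multiplication by $p^k$ on $G$ factors through $J$, so its image is an elliptic curve $A$ isogenous to $J$. As $A$ is ordinary, its unipotent subgroup scheme $A\cap G_u$ is \'etale. Therefore $A\to J$ is \'etale, and over a separable closure we can write $\tau=\alpha\delta$ with $\alpha\in A$ and $\delta\in G_u$.

The group $\Delta_0$ generated by $\delta$ and $A\cap G_u$ is finite and Galois-stable. Spread all of this out over a cover $\cB'$. At a point above $b$ we have $\tau^{n(b)}=\alpha^{n(b)}\delta^{n(b)}$, and $\alpha^{n(b)}$ lies in the kernel of $A\to J$. So $\tau^{n(b)}$ is the specialization of an element of $\Delta_0$. By Lemma~\ref{lemma transverse} we can take for $\Delta$ the elements of $\Delta_0$ acting nontrivially on $T$. They respect the direct sum and the inclusion $\Sym^dT\subset\cE$ because $\tau$ does.
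\end{proof}

\begin{lemma}\label{lemma invariants}
Let $\cE$ be admissible. For all $o\in\cX(\bar\Ff_p)$ in a dense open subset of $\cX$, the image of $\cE_o^{\Gamma_o}$ in the fibre of $W$ is contained in the fibre of $W_0$.
\end{lemma}
\begin{proof}
Let $F$ be a separable closure of $K(X)$. Transporting $\Delta$ by $\gamma\in\Gamma$ gives a finite Galois-stable set $\Delta_\gamma\subset\GL(\cE_F)$. Put
\[
Y=\bigcap_{\gamma\in\Gamma}\ \bigcup_{\delta\in\Delta_\gamma}\ker(\delta-1)\subset\cE_F.
\]
By noetherianity, finitely many $\gamma_1,\dots,\gamma_r$ suffice to define $Y$. The irreducible components $Y_i$ of $Y$ are linear subspaces, and they are permuted by every automorphism of $F$ extending $g$. The smallest extension of $K^s(X)$ over which they are all defined is thus trivial, by Lemma~\ref{lemma rigid}(2). Choose $n\geq 1$ such that $g^n$ preserves each $Y_i$.

Since $d<p$, the vectors of $\Sym^dT_F$ fixed by a nontrivial transvection with axis $\ell$ form the line $\ell^d$. As $\ell_0\neq\ell_1$, we get $Y\cap\Sym^dT_F=0$. So $Y_i$ maps isomorphically onto a $g^n$-invariant subspace of $W\otimes K^s(X)$. The ratios of the Pl\"ucker coordinates of this subspace are invariant functions, so it has a basis in $W\otimes K^s$. The lifts of the basis vectors to $Y_i$ are invariant rational sections of $\cE$, and they are regular by Lemma~\ref{lemma rigid}(1). We conclude that $Y$ maps into $W_0\otimes F$.

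In other words, for each of the finitely many choices of $\delta_i\in\Delta_{\gamma_i}$, the map $\cE_F\to(W/W_0)\otimes F$ factors through $(\delta_i-1)_i\colon\cE_F\to\cE_F^r$. These factorizations spread out over a finite \'etale cover of a dense open subset of $\cX$. By Lemma~\ref{lemma Delta}, for $o$ in a possibly smaller open set and for each $i$, a power of $\gamma_i\tau\gamma_i^{-1}$ fixes $o$ and acts on $\cE_o$ as a specialization of some $\delta_i\in\Delta_{\gamma_i}$. The lemma follows.
\end{proof}

\subsection{Points with large stabilizer}
Let $\Gamma'_o$ be the kernel of $\Gamma_o\to\SL(T_o)$. For $o\in\cX(\Ff_v)$, its action on an admissible extension is given by a homomorphism $\Gamma_o'\to\Hom(W_v,\Sym^dT_o)$.

\begin{prop}\label{prop stabilizer}
There is a curve $R\cong\Pp^1_K$ in $X$ such that, for almost all $v$, the reduction of $R$ contains a point $o\in\cX(\Ff_v)$ with the following properties.
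\begin{enumerate}
\item The map $\Gamma_o\to\SL(T_o)\cong\SL_2(\Ff_v)$ is surjective.
\item Let $\cE$ be \textup{(E1)} or \textup{(E2)}. The image of the map
\[
\Gamma'_o\longrightarrow\Hom(W_v,T_o)\times\Sym^3T_o
\]
defined by $\cE$ and \textup{(E3)} contains $\Hom(W_v/W_{0,v},T_o)\times\Sym^3T_o$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal U\subset\cX$ be a dense open set on which Lemma~\ref{lemma invariants} holds for the three extensions, and on which the four directions defining $\rho$ are distinct and are axes of nontrivial transvections in $\Gamma_o$. This is possible by Lemma~\ref{lemma transverse}.

A component of a reducible fibre of $\pi$ has infinite $g$-orbit, so $X$ contains $(-2)$-curves of unbounded degree. Choose one, $R$, which meets $\mathcal U$ and on which $\rho$ is not constant. It is defined over $K$. As $N$ has odd discriminant, some line bundle has odd degree on $R$, so $R\cong\Pp^1_K$. For almost all $v$, the function $\rho$ is nonconstant and of bounded degree on the reduction of $R$. Only $O(|\Ff_v|^{1/2})$ points of $R(\Ff_v)$ then lie outside $\mathcal U$ or have $\rho$-value in a proper subfield of $\Ff_v$. We choose $o$ among the remaining points.

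By Dickson's theorem \cite[II.8.27]{Hup67}, for $p\geq5$ a finite subgroup of $\SL_2(\bar\Ff_p)$ generated by transvections with at least two distinct axes is conjugate to some $\SL_2(\Ff_q)$. The cross-ratio of any four axes then lies in $\Ff_q$. Since $\rho(o)$ generates $\Ff_v$, this proves (1).

Put $\Lambda=\Sym^dT_o$. As $0<d<p$, this representation of $\SL_2(\Ff_v)$ is absolutely irreducible and is not isomorphic to any of its nontrivial Galois twists \cite{Ste63}. So it is simple over $\Ff_p$, and the group spans $\operatorname{End}_{\Ff_v}(\Lambda)$ over $\Ff_p$. For each of the three extensions, the image of $\Gamma'_o$ in $\Hom(W_v,\Lambda)$ is stable under $\SL_2(\Ff_v)$, and hence equals $\Hom(W_v/W_1,\Lambda)$ for a subspace $W_1$. The group $\Gamma_o$ acts on the preimage of $W_1$ in $\cE_o$ through $\SL_2(\Ff_v)$. Because $d$ is odd, the fixed space of $-1$ in this preimage is a $\Gamma_o$-stable complement to $\Lambda$, on which $\Gamma_o$ acts trivially. Lemma~\ref{lemma invariants} gives $W_1\subset W_{0,v}$. Finally, the two factors in (2) have no common simple constituent, so the image of $\Gamma'_o$ is the product of its projections.
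\end{proof}

\section{The closure of the rational points}\label{sec closure}

We keep the assumption $\Pic(X)=N$ until Section~\ref{sec proofs}. Let $v$ and $o$ be as in Proposition~\ref{prop stabilizer}. Write $\Ff=\Ff_v$ and $\Oo=\Oo_v=\Ff[[t]]$. The completed local ring of $\cX$ at $o$ is $\Ff[[t,x,y]]$, with maximal ideal $\fm$, and the points of $X(K_v)$ reducing to $o$ form the disc $D=(t\Oo)^2$.

For $n\geq1$, an element $\gamma\in\Gamma_o$ with $\gamma\equiv\id\bmod\fm^{n+1}$ has a \emph{leading term} $\xi$, defined by $\gamma\equiv\id+\xi\bmod\fm^{n+2}$. We view $\xi$ as a vector field in $x,y$ whose coefficients are forms of degree $n+1$ in $t,x,y$. The leading terms form an additive group $\fg_n$, and taking commutators shows that $[\fg_n,\fg_k]\subset\fg_{n+k}$.

For $H\in\Ff[x,y]$ put $\xi_H=H_y\partial_x-H_x\partial_y$. An element of $\Gamma'_o$ changes the Christoffel symbols at $o$ by its second derivatives in $x,y$. So its quadratic part on the special fibre is $\xi_H$, where the cubic form $H$ is its image in $\Sym^3T_o$, up to a fixed nonzero scalar.

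\subsection{Nonzero Kodaira--Spencer class}
\begin{prop}\label{prop KS}
If the Kodaira--Spencer class of $X/K$ is nonzero, then every $\Gamma_o$-orbit in $D$ is dense. In particular $X(K)\cap D$ is dense in $D$, and \eqref{D} fails.
\end{prop}
\begin{proof}
We apply Proposition~\ref{prop stabilizer}(2) to (E1). Modulo $\fm^2$, the group $\Gamma'_o$ contains all translations $(x,y)\mapsto(x,y)+t\delta$ with $\delta\in\Ff^2$. Moreover, for every cubic form $H$ there is $\xi\in\fg_1$ with $\xi\equiv\xi_H\bmod t$. The group $\fg_1$ is stable under the translations. Taking the difference between $\xi$ and a translate, and then repeating this once, we find in $\fg_1$ elements
\[
t\,\xi_{\partial H}+t^2\cdot(\text{constant field})\qquad\text{and}\qquad t^2\xi_{\partial'\partial H},
\]
where $\partial,\partial'$ are arbitrary constant fields. So $\fg_1$ contains $t^2\Ff^2$, and then also $t(x\partial_x-y\partial_y)$. Repeated brackets give $t^{n+1}\Ff^2\subset\fg_n$ for all $n\geq1$.

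Thus, if two points of $D$ agree modulo $t^{n+1}$ for some $n\geq0$, we can move one of them so that they agree modulo $t^{n+2}$. This proves that the orbits are dense. The disc $D$ contains points of $R(K)$, and the last assertion follows from Theorem~\ref{thm main}(1).
\end{proof}

\subsection{Vanishing Kodaira--Spencer class}\label{sec KS0}
Suppose now that $X=X_0\otimes_{K^p}K$ as in Lemma~\ref{lemma descent}. We apply Section~\ref{sec aut} to $X_0$ over the global field $K^p$, which has the same places and residue fields as $K$, and we take $\cX$, $R$ and $o$ by base change. Then $\Gamma_o$ acts on $\Ff[[t^p,x,y]]$.

We take $e$, $m$ and the $\mu_k$ over $K^p$. We take the forms $\theta_c$ by pullback from $X_0$, and extend them linearly to $M\otimes K_v$. Let $M_\Oo=(M\otimes K_v)\cap\Oo^{2a}$, let $M_v\subset\Ff^{2a}$ be its reduction, and let $M_v^\perp\subset\Ff^{2a}$ be the annihilator of $M_v$ for the coordinate pairing. Fix trivializations of the $L_l$ at $o$, on the model of $X_0$. After discarding finitely many $v$, we may assume that:
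\begin{itemize}
\item $e,m\in M_\Oo$, all $\mu_k\in\Oo$, and $\varphi e,\dots,\varphi^{a-1}e$ is a basis of $\Oo^{2a}/M_\Oo$;
\item $\theta_c\in\Ff[[t,x,y]]\,dx+\Ff[[t,x,y]]\,dy$ for $c\in M_\Oo$;
\item $d\theta_m$ is a unit multiple of $dx\wedge dy$.
\end{itemize}
Multiplying the trivializations by units of the form $1+(\text{linear form in }x,y)$, we arrange that all $\theta_c$ with $c\in M_\Oo$ vanish at $o$.

Let $D^\circ=D\setminus(t^2\Oo)^2$. This open set contains a point of $R(K)$: take one whose coordinate on $R$ differs from that of $o$ by a uniformizer of $K_v$.

\begin{prop}\label{prop orbit}
Let $z,z'\in D^\circ$, and suppose that there is $w'\in(1+t\Oo)^{2a}$ with
\begin{equation}\label{eq log}
z^*\theta_c-z'^*\theta_c=\langle c,\dlog w'\rangle\quad\text{for all }c\in M_\Oo.
\end{equation}
Then $z'$ lies in the closure of $\Gamma_oz$.
\end{prop}
\begin{proof}
Let $G$ be the set of pairs $(\gamma,u)$, with $\gamma\in\Gamma_o$ and $u$ a $2a$-tuple of elements of $\Ff[[t^p,x,y]]$ with constant term $1$, such that
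\[
\gamma^*\theta_c+\langle c,\dlog u\rangle=\theta_c\quad\text{for all }c\in M_\Oo.
\]
It is a group of transformations of $D\times(1+t\Oo)^{2a}$, acting by $(z,w)\mapsto(\gamma z,u(z)w)$. It maps onto $\Gamma_o$ by \eqref{eq lift}, and it preserves the functions
\[
\vartheta_c(z,w)=z^*\theta_c+\langle c,\dlog w\rangle.
\]
By hypothesis the $\vartheta_c$ take the same values at $(z,1)$ and at $(z',w')$. We show that the second point is in the closure of the $G$-orbit of the first. After a linear change of coordinates, $z'\equiv(t,0)\bmod t^2$.

\emph{Step 1: elements of $G$.} Let $G_n\subset G$ be defined by $\gamma\equiv\id$ and $u\equiv1$ modulo $\fm^{n+1}$. Then $[G_n,G_k]\subset G_{n+k}$. For $n\geq1$ an element of $G_n$ has a leading term $(\xi,h)$, where $u\equiv1+h\bmod\fm^{n+2}$. Since $t^p\in\fm^3$, Proposition~\ref{prop stabilizer}(2) for (E2) provides:
\begin{enumerate}[label=(\alph*)]
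\item for every linear map $h_0\colon\Ff^2\to M_v^\perp$, an element with $\gamma\equiv\id$ and $u\equiv1+h_0$ modulo $\fm^2$;
\item for every cubic form $H$, an element of $G_1$ with $\xi=\xi_H$.
\end{enumerate}
For the bracket $\{H,H'\}=H_xH'_y-H_yH'_x$ we have
\[
\{x^3,x^{k-1}y\}=3x^{k+1},\qquad\{x^k,xy^2\}=2kx^ky,\qquad\{x^2y,x^{k-1}y\}=(3-k)x^ky.
\]
As $p\geq5$, one of $2k$ and $3-k$ is nonzero in $\Ff$. By induction on $n\geq 1$, the group $G_n$ contains an element with $\xi=\xi_H$ for every $H\in\Ff x^{n+2}+\Ff x^{n+1}y$. At $(x,y)=(1,0)$ we have
\[
\xi_{x^{n+1}y}=(1,0),\qquad\xi_{x^{n+2}}=(0,-(n+2)).
\]
Furthermore, the commutator of such an element with an element as in (a) lies in $G_n$ and has leading term $(0,\pm h_0(\xi))$.

So the following moves are available, modulo $t^{n+2}$, on a point $(z,w)$ with $z\equiv(t,0)\bmod t^2$.
\begin{enumerate}[label=(\Roman*)]
\item For $n\geq1$, add $t^{n+1}\delta$ to $z$, without changing $w$ modulo $t^{n+1}$. Here $\delta\in\Ff^2$ is arbitrary if $p\nmid n+2$, and $\delta\in\Ff\cdot(1,0)$ otherwise.
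\item For $n\geq0$, multiply $w$ by $1+t^{n+1}\epsilon$, without changing $z$. Here $\epsilon\in M_v^\perp$, or $\epsilon\in\Ff^{2a}$ is arbitrary if $p\mid n+1$.
\end{enumerate}
The last case is given by $(\id,1+t^{n+1}\epsilon)\in G$.

\emph{Step 2: approximation.} By Proposition~\ref{prop stabilizer}(1) we can move $(z,1)$ to a point, again denoted by $(z,w)$, with $z\equiv z'\bmod t^2$. We now improve $w$ and $z$ in turn, using the equalities $\vartheta_c(z,w)=\vartheta_c(z',w')$.

Let $\beta_c((x,y),(dx,dy))$ be the part of $\theta_c$ whose coefficients are linear in $x,y$. We only use vectors $c$ with coordinates in $\Ff[[t^p]]$, which span $M_\Oo$. The other terms of $\theta_c$ then have coefficients in $\fm^2$. If $n\geq1$ and $z'-z\equiv t^{n+1}\delta\bmod t^{n+2}$, we get
\begin{equation}\label{eq variation}
z'^*\theta_c-z^*\theta_c\equiv t^{n+1}\bigl(\beta_c(\delta,(1,0))+(n+1)\beta_c((1,0),\delta)\bigr)\,dt\pmod{t^{n+2}}.
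\end{equation}

Suppose that $n\geq0$, that $z\equiv z'\bmod t^{n+2}$, and that $w'/w\equiv1+t^{n+1}\epsilon\bmod t^{n+2}$. Comparing the coefficients of $t^n\,dt$ in $\vartheta_c$ gives $(n+1)\langle c,\epsilon\rangle=0$ for all $c\in M_v$. So move (II) achieves $w\equiv w'\bmod t^{n+2}$.

Suppose next that $n\geq1$, that $w\equiv w'\bmod t^{n+1}$, and that $z'-z\equiv t^{n+1}\delta\bmod t^{n+2}$. We claim that $\delta\in\Ff\cdot(1,0)$ if $p\mid n+2$. Indeed, modulo $t^{n+2}$ the form $\langle m,\dlog(w'/w)\rangle$ is equal to $d\langle m,w'/w-1\rangle$, since the coordinates of $m$ are $p$-th powers. An exact form has no term in $t^{n+1}\,dt$ when $p\mid n+2$. So \eqref{eq variation} gives $\beta_m(\delta,(1,0))=\beta_m((1,0),\delta)$. The alternating part of $\beta_m$ is the value of $d\theta_m$ at $o$, which is nondegenerate, and the claim follows. Hence move (I) always achieves $z\equiv z'\bmod t^{n+2}$. This completes the induction.
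\end{proof}

\subsection{Comparison with the Brauer--Manin condition}
It remains to decide when \eqref{eq log} holds, and this is where \eqref{D} enters. We keep the notation of Section~\ref{sec KS0}.

\begin{prop}\label{prop solve}
The following holds for almost all $v$ and all $z,z'\in D$.
\begin{enumerate}
\item If \eqref{D} holds, $\omega$ is the section \eqref{eq omega}, and $z^*\omega=z'^*\omega$, then \eqref{eq log} has a solution $w'$.
\item If \eqref{D} fails, then \eqref{eq log} always has a solution $w'$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\Omega=\Oo\,dt$, and define an $\Oo$-linear map $\lambda\colon M_\Oo\to\Omega$ by $\lambda(c)=z^*\theta_c-z'^*\theta_c$. The elements of $\Omega$ fixed by $C$ are those of $\dlog(1+t\Oo)$. So it suffices to extend $\lambda$ to a linear map $\Oo^{2a}\to\Omega$ such that
\begin{equation}\label{eq Cartier}
C\lambda(\varphi c)=\lambda(c)
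\end{equation}
for all $c$; we then apply this to the standard basis vectors. Both sides of \eqref{eq Cartier} are linear in $c$, so we can check it on $P$ and on $e,\varphi e,\dots,\varphi^{a-1}e$, which together span $K_v^{2a}$.

Since $Q$ is defined over $K^p$, the space $P$ is defined over $K$. For a $K$-rational $c\in P$, the forms $\theta_{\varphi c}$ are pulled back from relatively closed forms on $X_0$, so they are closed. The forms $C\theta_{\varphi c}$ satisfy \eqref{eq theta} for $c$, and hence differ from $\theta_c$ by an element of $\Omega^1_K$. This proves \eqref{eq Cartier} on $P$.

For $\zeta\in\Omega$, define an extension of $\lambda$ by $\lambda(\varphi^ke)=C^{a-1-k}\zeta$ for $1\leq k\leq a-1$. By \eqref{eq relation}, it satisfies \eqref{eq Cartier} as soon as
\begin{equation}\label{eq system}
C^{a-1}\zeta=\lambda(e),\qquad\Phi(\zeta)\coloneqq\zeta-\sum_{k=1}^{a-1}C\bigl(\mu_kC^{a-1-k}\zeta\bigr)=C\lambda(m).
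\end{equation}

(1) Since $C$ is surjective on $\Omega$, we can choose $\zeta_0$ with $C^{a-1}\zeta_0=\lambda(e)$. Using $\mu_k\in\Oo^{p^k}$, we find
\[
C^{a-1}\bigl(\Phi(\zeta_0)-C\lambda(m)\bigr)=\lambda(e)-\sum_kC^{a-k}\bigl(\mu_k^{1/p^k}\lambda(e)\bigr)-C^a\lambda(m).
\]
The right hand side is $C^a(z^*\omega-z'^*\omega)=0$. Again because $\mu_k\in\Oo^{p^k}$, the map $\id-\Phi$ sends $\ker C^i$ into $\ker C^{i-1}$ for $1\leq i\leq a-1$. So $\Phi$ is bijective on $\ker C^{a-1}$, and we can correct $\zeta_0$ to a solution of \eqref{eq system}.

(2) Put $n=a-1$. We show that $(C^n,\Phi)\colon\Omega\to\Omega^2$ is surjective for almost all $v$. Its image is compact, so it suffices to show that no nontrivial character vanishes on it. The Pontryagin dual of $\Omega$ is $K_v/\Oo$ under the pairing $\Tr_{\Ff/\Ff_p}\Res(h\zeta)$, and the adjoint of $C$ is $h\mapsto h^p$. A pair $(h_1,h_2)\in K_v^2$ therefore annihilates the image if and only if
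\begin{equation}\label{eq wound}
h_1^{p^n}+h_2-\sum_{i=1}^n\nu_ih_2^{p^i}\in\Oo,\qquad\text{where }\nu_i=\mu_{a-i}^{p^{i-1}}.
\end{equation}
We must deduce that $h_1,h_2\in\Oo$.

The failure of \eqref{D} says that some $\nu_i$ is not in $K^{p^n}$. Let $r<n$ be maximal such that all $\nu_i$ lie in $K^{p^r}$, and put $\kappa_i=\nu_i^{1/p^r}$. Some $d\kappa_i$ is nonzero. We discard the places where a nonzero $d\kappa_i$ has a zero or a pole.

By Hensel's lemma, $h\mapsto h-\sum_i\nu_ih^{p^i}$ is surjective on $\bar\Ff[[t]]$. After adding an element of this ring to $h_2$, we may thus assume that the expression in \eqref{eq wound} is zero. If $h_2$ is a $p^l$-th power in $\bar\Ff((t))$ with $l<r$, this equation shows that it is a $p^{l+1}$-th power. So $h_2=h^{p^r}$ for some $h$. Taking $p^r$-th roots and differentiating, we obtain
\[
dh=\sum_{i=1}^nh^{p^i}\,d\kappa_i.
\]
If $h$ had a pole of order $l\geq1$, the right hand side would have a pole of order at least $pl$, and the left hand side one of order at most $l+1$. Hence $h$ is integral, and so are $h_2$ and $h_1$.
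\end{proof}

\subsection{Proofs of the main results}\label{sec proofs}
\begin{proof}[Proof of Theorems~\ref{thm main} and~\ref{thm local}]
We have already proved Theorem~\ref{thm main}(1), so let $\Pic(X)=N$. Suppose that \eqref{D} fails. If the Kodaira--Spencer class is nonzero, the closure of $X(K)$ contains $D$ by Proposition~\ref{prop KS}. Otherwise it contains $D^\circ$, by Propositions~\ref{prop orbit} and~\ref{prop solve}(2) applied to a point $z\in R(K)\cap D^\circ$. This proves Theorem~\ref{thm main}(3), and Theorem~\ref{thm local} in this case.

Suppose that \eqref{D} holds. The Kodaira--Spencer class vanishes by Proposition~\ref{prop KS}. Let $z\in R(K)\cap D^\circ$, let $\omega$ be the section \eqref{eq omega}, and let $Z$ be the fibre of $\mathrm{ev}_v$ through $z$. By Propositions~\ref{prop orbit} and~\ref{prop solve}(1), the closure of $X(K)$ contains $Z\cap D^\circ$. Since $d\omega=-d\theta_m$ is a multiple of $dx\wedge dy$, the set \eqref{eq Sigma} is given on $D$ by $\dot x=\dot y=0$, and it does not meet $D^\circ$. So $Z\cap D^\circ$ has dimension $2-p^{-a}$. Together with part (1), this proves Theorem~\ref{thm main}(2).

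By Proposition~\ref{prop upper}, the projection of the Brauer--Manin set meets only finitely many fibres of $\mathrm{ev}_v$. Removing from $D^\circ$ those other than $Z$, we obtain an open set $U$ as in Theorem~\ref{thm local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor equiv}]
Proposition~\ref{prop omega} shows that (a) implies (b). Proposition~\ref{prop upper}, applied over $L$, shows that (b) implies (c), and clearly (c) implies (d). Finally, (d) implies (a) by Theorem~\ref{thm main}(3), applied over a field $L$ with $\Pic(X_L)=N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor descent}]
If $X$ descends to $K^{p^{a-1}}$, we can choose $e$, and hence the $\mu_k$, over $(K^s)^{p^{a-1}}$. So \eqref{D} holds. The second assertion is Proposition~\ref{prop KS}, applied after a finite separable extension.

For the last assertion we use the moduli space of $N$-marked K3 surfaces of Artin invariant $a$. It is nonempty and smooth of dimension $a-1$. The period map $X\mapsto P$ is \'etale, and identifies its tangent space with
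\[
\Hom\bigl(P/(P\cap Q),(V\otimes k)/M\bigr)=\Hom\bigl(M/Q,(V\otimes k)/M\bigr)
\]
at a point with values in a field $k$; see \cite{Ogu79,Ogu83} and \cite[\S3.1]{BL18}. The tangent vector of a one-parameter family is $c\mapsto\dot c\bmod M$.

Choose a curve over a finite field in this space whose generic tangent vector does not take values in the hyperplane spanned by $\varphi e,\dots,\varphi^{a-2}e$. Let $X_0/K_0$ be the generic member of the family. Differentiating \eqref{eq relation} gives $\dot m=-\sum_k\dot\mu_k\varphi^ke$, and $m$ spans $M/Q$. Hence $\dot\mu_{a-1}\neq0$. Put $K=K_0^{1/p^{a-2}}$ and $X=X_0\otimes_{K_0}K$. Then $X$ descends to $K^{p^{a-2}}$, while $\mu_{a-1}$ does not lie in $(K_0^s)^p=(K^s)^{p^{a-1}}$.
\end{proof}

\end{document}
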